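\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact perihelion precession and retrograde orbits in conformal
Weyl gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the perihelion shift of bound timelike geodesics in the
Mannheim--Kazanas solution of conformal Weyl gravity, without expanding
in the eccentricity $e$, in the mass parameter $\beta$, or in the
coefficients of the terms $\gamma r$ and $-kr^2$ in the metric. We obtain
an elementary lower bound for the shift, with an explicit error estimate.
For $k>0$ and fixed $e$ we prove that the shift is a strictly convex
function of a variable measuring the size of the orbit. It therefore has
a single minimum, and each larger value belongs to exactly two orbits. We
then show that retrograde orbits exist if and only if $k<k_*$, where
$k_*$ is an explicit algebraic function of $\beta$ and $\gamma$ which
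behaves as $(\gamma^4/1536\beta^2)^{1/3}$ for small positive
$\beta\gamma$. For $\gamma>0$ every retrograde orbit satisfies
$k<k_*\sqrt{1-e^2}$, and we count the non-precessing orbits of each
eccentricity.
\end{abstract}

\maketitle

\section{Introduction}

Conformal Weyl gravity is the fourth order theory whose action is
unchanged by the local rescalings $g_{\mu\nu}\to\Omega^2(x)g_{\mu\nu}$.
This action is
\begin{equation}
I_W=-\alpha\int d^4x\,\sqrt{-g}\,
C_{\lambda\mu\nu\kappa}C^{\lambda\mu\nu\kappa},
\end{equation}
and the vacuum field equations state that the Bach tensor vanishes. The
field outside a static spherical source was found by Riegert
\cite{riegert} and by Mannheim and Kazanas \cite{mk}. In a suitable
conformal frame it reads
\begin{equation}
ds^2=-B\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
B(r)=w-\frac{2m}{r}+\gamma r-kr^2, \label{metric}
\end{equation}
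where
\begin{equation}
w=1-3\beta\gamma,\qquad 2m=\beta(2-3\beta\gamma),\qquad
\text{so that}\quad w^2=1-6m\gamma. \label{wm}
\end{equation}
For $\gamma=0$ this is the Schwarzschild--de Sitter metric with
$\Lambda=3k$. The linear and quadratic terms have been used to fit
galactic rotation curves without dark matter \cite{mk,mob}. Throughout
this paper we assume
\begin{equation}
\beta>0,\qquad -1<\beta\gamma<\tfrac23, \label{range}
\end{equation}
which makes $m$ positive and covers by a wide margin the values proposed
for stars and galaxies.

The perihelion shift in (\ref{metric}) was calculated by Sultana, Kazanas
and Said \cite{sks}, following Weinberg's treatment of the Schwarzschild
case \cite{weinberg}. For a slightly eccentric orbit with semilatus
rectum $p$ they found, to first order,
\begin{equation}
\Delta\phi\approx\frac{6\pi\beta}{p}+\frac{3\pi kp^3}{\beta}
-\frac{\pi\gamma p^2}{\beta}. \label{sksformula}
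\end{equation}
The first order terms are also known for arbitrary eccentricity
\cite{khm,sereno,adkins}, and have been used to limit a constant radial
acceleration in the solar system \cite{sereno,carloni,iorio}. Beyond
first order, Harada \emph{et al.} \cite{harada} gave exact formulae for
quasi-circular orbits in any static spherical metric. The geodesic
equation has been integrated in hyperelliptic functions by Hackmann and
L\"ammerzahl \cite{hackmann} for $\gamma=0$, and by Hoseini, Saffari and
Soroushfar \cite{hoseini} for general $\gamma$. Alternating zones of
prograde and retrograde precession have been exhibited for sample
parameters in a related massive gravity metric \cite{zones}, and
monotonicity theorems for the apsidal angle are available for Newtonian
power law forces \cite{castelli,rojas}.

The three terms in (\ref{sksformula}) compete, and this raises two
questions. How many orbits of a given eccentricity have a given shift?
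For which $\gamma$ and $k$ can the perihelion move backwards? A first
order formula cannot settle either one, because bound orbits reach both
the strong field region and radii at which $\gamma r$ dominates the
Newtonian term. The hyperelliptic solution describes each orbit
separately, and as far as we know neither question has been answered
from it. In this paper we answer the first unless $\gamma$ and $k$ are
both negative, and the second for all $k$ and the whole range
(\ref{range}).

In section II we write the exact shift as an average over the orbit,
bound it by elementary functions, and find the signs of its derivatives
with respect to $\gamma$ and $k$. Section III treats its dependence on
the size of the orbit. In section IV we derive the criterion for
retrograde motion, and section V discusses the results.

\section{Timelike geodesics, exact perihelion shift}

Let $E$ and $J\neq0$ be the energy and angular momentum per unit mass of
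an equatorial timelike geodesic. With $u=1/r$ the orbit obeys
\begin{equation}
\left(\frac{du}{d\phi}\right)^2=\frac{E^2}{J^2}-V(u),\qquad
V=\left(u^2+\frac1{J^2}\right)B. \label{orbit}
\end{equation}
By a bound orbit we mean one that stays where $B>0$ and either oscillates
between two simple turning points $r_\pm=1/u_\pm=a(1\pm e)$, or is
circular with $V''>0$. In the circular case the shift is that of small
oscillations. Orbits related by an isometry are counted once. An orbit is
prograde if $\Delta\phi>0$ and retrograde if $\Delta\phi<0$. We write
\begin{equation}
\sigma=1-e^2,\qquad p=a\sigma,\qquad b=a\sqrt\sigma,\qquad
z=\frac pr=1+e\cos\chi,
\end{equation}
where $\chi$ is Darwin's anomaly \cite{darwin}, and introduce
\begin{align}
G&=\frac{B(r_+)-B(r_-)}{r_+-r_-}=\frac{2m}{b^2}+\gamma-2ka, \label{G}\\
n&=p\,\frac{u_-^2B(r_-)-u_+^2B(r_+)}{u_--u_+}
=2w+\gamma p-\frac{2m(3+e^2)}{p}. \label{n}
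\end{align}
For $e=0$ these become $G=B'$ and $n=2B-rB'$. The condition
$V(u_+)=V(u_-)$, or $V'=0$ when $e=0$, gives
\begin{equation}
J^2=\frac{p^3G}{\sigma n}. \label{J}
\end{equation}

The right hand side of (\ref{orbit}) equals $(u_--u)(u-u_+)Q$, where $Q$
is the second divided difference of $V$ at $u_+,u_-,u$. The second
divided differences of $u^2$, $u^3$, $u^{-1}$ and $u^{-2}$ are $1$,
$(2+z)/p$, $b^2r$ and $b^2r(2a+r)$ respectively. Using (\ref{J}) we get
\begin{equation}
Q=w-\frac{2m(2+z)}{p}+\frac{HT}{z},\qquad
H=\frac nG,\qquad T=\gamma-k(2a+r). \label{Q}
\end{equation}
Since $(u_--u)(u-u_+)=(du/d\chi)^2$, we have $(d\chi/d\phi)^2=Q$, and the
exact shift per orbit is
\begin{equation}
\Delta\phi=\int_0^{2\pi}\frac{d\chi}{\sqrt Q}-2\pi. \label{exact}
\end{equation}
This is Weinberg's integral in a form suited to inequalities. For $e=0$
it agrees with the formula of Ref.~\cite{harada}.

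Every bound orbit satisfies
\begin{equation}
G>0,\qquad n>0,\qquad Q>0\ \text{ for all }\chi. \label{adm}
\end{equation}
Indeed $B(1+J^2/r^2)$ takes the same positive value at $r_\pm$, so
$B(r_+)>B(r_-)$. For $e=0$ the vanishing of its derivative gives $B'>0$.
Then $n>0$ by (\ref{J}), and $Q>0$ by the definition of a bound orbit.
Conversely, suppose that (\ref{adm}) holds. For $e>0$ the first two
conditions give $B(r_+)>B(r_-)>B(r_+)r_-^2/r_+^2$, so $B(r_\pm)>0$. For
$e=0$ they give $2B=n+pG>0$. Also $B$ is concave if $k\ge0$, and
increasing if $\gamma\ge0\ge k$, so in these cases it is positive between
the turning points. Hence if $k\geq0$, or $\gamma\ge0$, or $e=0$, the
conditions (\ref{adm}) define exactly one bound orbit with the given $p$
and $e$.

We shall also need the identity
\begin{equation}
n=\nu\left(\frac{p}{3\beta}-1\right)-\frac{2me^2}{p},\qquad
\nu=1-w+\frac{6m}{p}, \label{factor}
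\end{equation}
which follows from (\ref{wm}). Its circular case appears in
Ref.~\cite{hoseini}. If $p\le3\beta$ then $\nu\ge2$ and so $n\le0$.
Therefore every bound orbit has $p>3\beta$ and $\nu>0$.

The averages of $z$, $z^{-1}$ and $z^{-2}$ over $\chi$ are $1$,
$\sigma^{-1/2}$ and $\sigma^{-3/2}$, so the average of $Q$ is
\begin{equation}
\bar Q=1-\nu+\frac{n\,(\gamma-3ka)}{\sqrt\sigma\,G}. \label{Qbar}
\end{equation}
Now expand $Q^{-1/2}$ about $\bar Q$. The linear term averages to zero.
The remainder is $\frac38\xi^{-5/2}(Q-\bar Q)^2$ with $\xi\ge Q_{\min}$,
and the variance of $Q$ is at most $\frac14(Q_{\max}-Q_{\min})^2$, where
the extremes are taken along the orbit. This leads to
\begin{equation}
0\le\Delta\phi-2\pi\left(\frac1{\sqrt{\bar Q}}-1\right)
\le\frac{3\pi}{16}\,\frac{(Q_{\max}-Q_{\min})^2}{Q_{\min}^{5/2}}
\label{bounds}
\end{equation}
for every bound orbit. The first inequality is Jensen's. It is strict for
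$e>0$, because the term linear in $z$ prevents $Q$ from being constant.

As a check, fix $e$ and let $\delta$ be the largest of $\beta/p$,
$|\gamma|p^2/\beta$ and $|k|p^3/\beta$. For small $\delta$ we have
$n=2+O(\delta)$, $G=(2\beta/b^2)(1+O(\delta))$ and $Q=1+O(\delta)$. Thus
(\ref{adm}) holds, and (\ref{bounds}) gives
\begin{equation}
\Delta\phi=\frac{6\pi\beta}{p}
-\frac{\pi a^2\sqrt\sigma}{\beta}\,(\gamma-3ka)+O(\delta^2). \label{weak}
\end{equation}
This is the known first order result \cite{khm,adkins,carloni}, and it
reduces to (\ref{sksformula}) as $e\to0$.

We next ask whether the signs in (\ref{sksformula}) survive beyond first
order. Holding $\beta$, $\gamma$, $p$ and $e$ fixed, we find
\begin{equation}
\frac{\partial Q}{\partial k}=-\frac{n}{zG^2}
\left[r\left(\gamma+\frac{2m}{b^2}\right)+\frac{4am}{b^2}\right].
\label{dk}
\end{equation}
This is negative if $\gamma\ge0$. It is also negative if $k\ge0$, since
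$\gamma+2m/b^2=G+2ka$.

For the derivative in $\gamma$ assume $k\ge0$ and $\beta\gamma\le1/14$,
so that $w>0$. We first show that $H\ge p$. Suppose that $H<p$. The
identity $n-pG=2w-8m/p+2kap$ then gives $w<4m/p$, and positivity of $Q$
at $z=1$ gives $HT>2m/p$. As $T\le\gamma$, it follows that
$\gamma p^2>2m$. Hence $w^2<8m\gamma$, which by (\ref{wm}) means
$m\gamma>1/14$. This is impossible, because $m<\beta$ when $\gamma>0$.

Now choose units in which $\beta=1$, and denote $\gamma$ derivatives by a
subscript. We have $n_\gamma=p-6+3(3+e^2)/p$ and
$G_\gamma=1-3\sigma/p^2>0$, and
\begin{equation}
zQ_\gamma=-3z+\frac{3z(2+z)}{p}+H+\frac TG\,(n_\gamma-HG_\gamma).
\end{equation}
Here $T/G<1$, while
$n_\gamma-HG_\gamma\le n_\gamma-pG_\gamma=12/p-6<0$. The last two terms
therefore add up to more than $n_\gamma+3\sigma H/p^2\ge p-6+12/p$, and
completing the square gives
\begin{equation}
pz\,Q_\gamma>\left(p-3-\tfrac32z\right)^2+\tfrac34(2-z)^2>0.
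\end{equation}
By (\ref{exact}), at fixed $\beta$ and fixed turning points every bound
orbit satisfies
\begin{equation}
\frac{\partial\Delta\phi}{\partial k}>0\quad
(\gamma\ge0\ \text{or}\ k\ge0),\qquad\quad
\frac{\partial\Delta\phi}{\partial\gamma}<0\quad
\left(k\ge0\ \text{and}\ \beta\gamma\le\tfrac1{14}\right). \label{signs}
\end{equation}

\section{Orbit size, minimum precession}

We now fix the metric and $e$, and let $p$ vary. In this section a prime
denotes $\partial/\partial p$ at fixed $z$. We consider two cases,
\begin{equation}
\text{(A)}\quad\gamma\ge0\ \text{and}\ k\le0,\qquad\quad
\text{(B)}\quad k>0,\ \text{or}\ k=0\ \text{and}\ \gamma<0,
\end{equation}
which together cover everything except $\gamma<0$, $k<0$. In terms of $p$,
\begin{equation}
G=\frac{2m\sigma}{p^2}+\gamma-\frac{2kp}{\sigma},\qquad
T=\gamma-kp\left(\frac2\sigma+\frac1z\right).
\end{equation}
In both cases $G>0$ implies $-\gamma<2m/p^2$, and hence $n'>0$. In case
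(A), $G$ is always positive and $n$ is positive for large $p$. In case
(B), $G$ decreases and has a single zero $p_G$. The set $D$ on which $G$
and $n$ are both positive is therefore $(p_0,\infty)$ in case (A), and is
either empty or $(p_0,p_G)$ in case (B). Here $p_0$ is the zero of $n$.

At $p=p_0$ we can eliminate $w$ using $n=0$. At the perihelion $z=1+e$
this gives
\begin{equation}
Q=-\frac{m(3+2e-e^2)}{p_0}-\frac{\gamma p_0}{2}<0. \label{inner}
\end{equation}
In case (B), as $p\to p_G$ we have $H\to+\infty$, while $T=G-2m/b^2-kr$
has a negative limit. Hence $Q\to-\infty$. Any finite end of a family of
bound orbits thus lies inside $D$, at a point where $Q_{\min}=0$. There
$Q$ is a smooth nonnegative function of $\chi$ with a zero $\chi_0$, so
$Q\le C(\chi-\chi_0)^2$ for some constant $C$, and the integral
(\ref{exact}) diverges. By Fatou's lemma, $\Delta\phi\to+\infty$ as such
an end is approached.

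Consider case (A), and put $T_0=\gamma+2|k|p/\sigma$. Unless
$\gamma=k=0$, in which case $T=0$, we can write
\begin{equation}
\frac TG=\left(1+\frac{|k|p}{zT_0}\right)
\left(1+\frac{2m\sigma}{p^2T_0}\right)^{-1}.
\end{equation}
Both factors are positive and nondecreasing in $p$, and $n$ is positive
and increasing on $D$. Hence $Q$ is strictly increasing on $D$ for each
$z$. As $p\to\infty$ it tends, uniformly in $\chi$, to $\infty$ if
$\gamma>0$, to $1$ if $\gamma=k=0$, and to $1+2/z+\sigma/z^2$ if
$\gamma=0>k$. In the last case the integral in (\ref{exact}) tends to
$\pi$, as the substitution $v=z^2$ shows.

In case (B) we look for a single variable in which $Q$ is concave for
every $z$. Setting $y=pH=p^4/(\sigma J^2)$, we have
\begin{equation}
Q=w-\frac{2m(2+z)}{p}+\frac{\gamma}{z}\,H
-\frac kz\left(\frac2\sigma+\frac1z\right)y. \label{Qy}
\end{equation}

Suppose first that $\gamma\ge0$. On $D$ the function $n$ is increasing
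and concave, and $G$ is decreasing and convex. Thus $H'>0$ and $y'>0$, so
$y$ can serve as the variable. Moreover $1/H=G\cdot(1/n)$ is a product of
positive, decreasing, convex functions, and is therefore convex. Since
\begin{equation}
\frac{dH}{dy}=\left(p+\frac{H}{H'}\right)^{-1},\qquad
\left(p+\frac{H}{H'}\right)'=\frac{H^3}{H'^2}\left(\frac1H\right)''\ge0,
\end{equation}
$H$ is concave in $y$. Next we have
\begin{equation}
\frac{d}{dy}\,\frac1p=-\frac1{p^2y'},\qquad (p^2y')'=p\,(Nq)'',\qquad
N=p^2n,\quad q=\frac1G.
\end{equation}
From $G''=12m\sigma/p^4\le-3G'/p$ we get $q''\ge-3q'/p$, where $q'>0$.
Also $N'>2N/p$ and $N''=2n+4\gamma p+4m(3+e^2)/p>0$. Therefore
\begin{equation}
(Nq)''=N''q+2N'q'+Nq''>\frac{(4-3)Nq'}{p}>0,
\end{equation}
and $1/p$ is strictly convex in $y$. By (\ref{Qy}), $Q$ is strictly
concave in $y$.

Suppose instead that $\gamma<0$. We use the variable $s=1/p$, and denote
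$s$ derivatives by a dot. On $D$ both $-\gamma$ and $G$ are smaller than
$2m\sigma s^2$, so that
\begin{equation}
\dot n<-4m,\qquad \ddot n>-\frac{4m}{s},\qquad
\dot G\ge4m\sigma s>\frac{2G}{s},\qquad \ddot G\le4m\sigma.
\end{equation}
It follows that $\dot H<0$ and
\begin{equation}
G\ddot H=\ddot n-\frac{2\dot n\dot G}{G}
+H\left(\frac{2\dot G^2}{G}-\ddot G\right)
>\frac{12m}{s}+12m\sigma H>0.
\end{equation}
Thus $H$ is positive, decreasing and strictly convex in $s$, and the same
is then true of $y=H/s$. In (\ref{Qy}) the coefficient of $H$ is negative
and that of $y$ is nonpositive, so $Q$ is strictly concave in $s$.

For either sign of $\gamma$, $Q_{\min}$ is a minimum of concave functions
and is itself concave. The set on which it is positive is therefore an
interval. On this interval $Q^{-1/2}$ is strictly convex, being a
decreasing convex function of a strictly concave one, and hence so is the
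integral (\ref{exact}). We have proved the following for every $e$ in
$[0,1)$.

\emph{In case (A) the bound orbits of eccentricity $e$ fill an interval
$p_1<p<\infty$, on which $\Delta\phi$ decreases strictly from $+\infty$.
Its limit is $-2\pi$ if $\gamma>0$, $-\pi$ if $\gamma=0>k$, and $0$ if
$\gamma=k=0$.}

\emph{In case (B) the bound orbits of eccentricity $e$, if there are any,
fill a finite interval $p_1<p<p_2$, and $\Delta\phi\to+\infty$ at both
ends. The shift is strictly convex in $p^4/J^2$ if $\gamma\ge0$, and in
$1/p$ if $\gamma<0$. It has exactly one minimum, and each larger value is
attained by exactly two of these orbits.}

The restriction on the signs cannot be dropped. Take $\gamma=-6m/r_0^2$
and $k=-2m/r_0^3$ with $r_0\gg m$. For circular orbits $G$ then has a
double zero at $r_0$, while $T=6m(r-r_0)/r_0^3$ changes sign there and
$n>0$. Stable circular orbits exist near $r=10m$ and just outside $r_0$,
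but not just inside $r_0$, so they do not fill an interval.

\section{Retrograde orbits, critical value of $k$}

Consider any bound orbit with $\Delta\phi\le0$. By (\ref{bounds}) it has
$\bar Q\ge1$, which by (\ref{Qbar}) means
$n(\gamma-3ka)\ge\nu\sqrt\sigma\,G$. Since $n$, $\nu$ and $G$ are
positive, this requires
\begin{equation}
\gamma-3ka>0. \label{pos}
\end{equation}
By (\ref{factor}) it also requires
$(p/3\beta-1)(\gamma-3ka)\ge\sqrt\sigma\,G$. We divide by $\sqrt\sigma$,
use $1/\sqrt\sigma\ge1$, and put $\tilde k=k/\sqrt\sigma$, so that
$ka=\tilde kb$. The result is
\begin{equation}
F(b,\tilde k)\ge0,\qquad
F(r,k)\equiv\left(\frac r{3\beta}-1\right)(\gamma-3kr)
-\left(\frac{2m}{r^2}+\gamma-2kr\right), \label{key}
\end{equation}
with strict inequality if $e>0$ or $\Delta\phi<0$. On the other hand, for
a circular orbit of radius $r$, Eqs.~(\ref{factor}) and (\ref{Qbar}) give
\begin{equation}
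Q-1=\frac\nu G\,F(r,k). \label{circ}
\end{equation}
The inequality (\ref{key}) thus compares an eccentric orbit with a
circular one of radius $b$, in the metric with $k$ replaced by
$\tilde k$. In terms of $x=r/\beta$,
\begin{equation}
\beta F(r,k)=x(x-5)\left[K(x)-\beta^2k\right],\qquad
K(x)=\frac{\beta\gamma\,(x^3-6x^2+9)-6}{3x^3(x-5)}. \label{K}
\end{equation}

Take first $\gamma>0$. Differentiation gives
\begin{equation}
\frac{dK}{dx}=\frac{6(4x-15)-\beta\gamma\,(x-3)^2(x^2-6x-15)}
{3x^4(x-5)^2}.
\end{equation}
This is positive for $6\le x\le3+2\sqrt6$. Beyond $3+2\sqrt6$ the ratio
$(x-3)^2(x^2-6x-15)/(4x-15)$ increases from $0$ to $\infty$. Hence $K$
attains its maximum on $x\geq6$ at the unique root $x_0>3+2\sqrt6$ of
\begin{equation}
\beta\gamma\,(x_0-3)^2(x_0^2-6x_0-15)=6(4x_0-15). \label{x0}
\end{equation}
At $x_0$ the value of $K$ equals the ratio of the derivatives of its
numerator and denominator. Writing this value as $\beta^2k_*$, we get
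\begin{equation}
k_*=\frac\gamma\beta\,\frac{x_0-4}{x_0(4x_0-15)}>0\qquad(\gamma>0).
\label{kplus}
\end{equation}

If $k\le0$, retrograde orbits of every eccentricity exist by case (A) of
section III. For $k>0$ we use the form
\begin{equation}
F(r,k)=\left(\frac r{3\beta}-2\right)(\gamma-3kr)-kr-\frac{2m}{r^2}.
\label{F2}
\end{equation}
Together with (\ref{pos}) and (\ref{key}), it shows that an orbit with
$\Delta\phi\le0$ has $b>6\beta$. Then (\ref{K}) gives
$\beta^2\tilde k\le K(b/\beta)\le\beta^2k_*$, that is
\begin{equation}
k\le k_*\sqrt{1-e^2}, \label{ecc}
\end{equation}
with strict inequality if $e>0$ or $\Delta\phi<0$. Conversely, let
$0<k<k_*$ and take $e=0$ and $r=\beta x_0$. Then $F>0$, so
$\gamma-3kr>0$ by (\ref{F2}), and therefore $G>0$. Also $n>0$ by
(\ref{factor}), and $Q>1$ by (\ref{circ}). This is a retrograde circular
orbit.

Now take $\gamma\le0$, and define
\begin{equation}
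k_*=-\frac{\gamma^2(1-\beta\gamma)}{(2-3\beta\gamma)^2}\qquad
(\gamma\le0). \label{kminus}
\end{equation}
If $\gamma=0$, then (\ref{pos}) requires $k<0$, and case (A) shows that
this condition is sufficient. If $\gamma<0$, put $R=3\beta-2/\gamma$. The
condition $\nu>0$ is equivalent to $p<R$, and direct substitution gives
\begin{equation}
B(R)=R^2(k_*-k),\qquad RB'(R)=2B(R). \label{BR}
\end{equation}
Suppose that some orbit has $\Delta\phi\le0$. By (\ref{pos}) we have
$k<0$, and so $(r^2B')'=2r(\gamma-3kr)>0$ for all $r\ge a$. At the
aphelion the derivative of $B(1+J^2/r^2)$ is nonnegative, which forces
$B'(r_+)>0$. Hence $B$ increases on $r\ge r_+$, and is positive on the
whole of $r\ge r_-$. Since $R>p\ge r_-$, Eq.~(\ref{BR}) gives $k<k_*$.

For the converse, note that $B'(R)=0$ when $k=k_*$, so that
\begin{equation}
F(R,k_*)=\left(\frac R{3\beta}-1\right)\frac{-\gamma}{2-3\beta\gamma}>0.
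\end{equation}
The assumption $\beta\gamma>-1$ makes $R>5\beta$, so by (\ref{K})
$F(R,k)$ grows as $k$ is lowered. For $k<k_*$ we therefore have
$F(R,k)>0$, and also $B'(R)>0$ by (\ref{BR}). A radius slightly below $R$
then has $G>0$, $n>0$ and $Q>1$, and carries a retrograde circular orbit.
This completes the proof of the following criterion.

\emph{Under the assumption (\ref{range}), the metric (\ref{metric}) has a
retrograde bound orbit if and only if $k<k_*$, with $k_*$ given by
(\ref{kplus}) or (\ref{kminus}). In that case it has a retrograde
circular orbit. If $k>k_*$, every bound orbit of every eccentricity is
prograde.}

For $\gamma>0$ we can go further and count the orbits which close after
one revolution. Fix $e$, and consider the set of $k$ for which a
retrograde orbit of this eccentricity exists. It contains all $k\le0$,
and it is open because the conditions (\ref{adm}) and $\Delta\phi<0$ are
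open. Lowering $k$ at fixed $p$ leaves $n$ unchanged, raises $G$, and by
(\ref{dk}) raises $Q$. It therefore preserves the orbit and strictly
lowers its shift. Hence the set is a half line $k<k_c(e)$ with
$0<k_c(e)\le k_*\sqrt\sigma$. The same argument excludes an orbit with
$\Delta\phi=0$ when $k>k_c(e)$.

To treat $k=k_c(e)$, take retrograde orbits for a sequence of positive
values of $k$ increasing to $k_c(e)$. They satisfy $b>6\beta$,
$a<\gamma/3k$ and $G>2m/b^2$. Along a subsequence $p$ therefore converges
to a value at which $G>0$, $n\ge0$ and $Q\ge0$. The possibility $n=0$ is
ruled out by (\ref{inner}). By Fatou's lemma the integral in
(\ref{exact}) is at most $2\pi$, so $Q$ has no zero. The limit is thus a
bound orbit with $\Delta\phi\le0$, and it cannot be retrograde. Combining
this with section III and (\ref{ecc}), we obtain the following.

\emph{For $\gamma>0$ and each $e$ there is a number $k_c(e)$, with
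$k_c(0)=k_*$ and $0<k_c(e)<k_*\sqrt{1-e^2}$ for $e>0$, such that the
number of orbits of eccentricity $e$ with $\Delta\phi=0$ is}
\begin{equation}
\begin{cases}
1, & k\le0,\\
2, & 0<k<k_c(e),\\
1, & k=k_c(e),\\
0, & k>k_c(e).
\end{cases} \label{count}
\end{equation}
\emph{In the first case the retrograde orbits are exactly those with
larger $p$ than the non-precessing one. In the second they are exactly
those lying between the two.}

Finally, let $\beta\gamma\to0^+$. Equation (\ref{x0}) gives
$x_0\sim(24/\beta\gamma)^{1/3}$, and hence
\begin{equation}
k_*\sim\left(\frac{\gamma^4}{1536\,\beta^2}\right)^{1/3}. \label{asym}
\end{equation}
Fix $e$ and a number $0<\eta<1$, and choose $k=\eta k_*\sqrt\sigma$ and
$b=\beta x_0$. Then $\delta=O(1/x_0)$, $\gamma b^2/\beta\sim24/x_0$ and
$ka\sim\eta\gamma/4$, so that (\ref{weak}) gives
\begin{equation}
\Delta\phi=-\frac{18\pi(1-\eta)}{\sqrt\sigma\,x_0}+O(x_0^{-2}).
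\end{equation}
This is negative for small $\beta\gamma$. Therefore
$k_c(e)/(k_*\sqrt{1-e^2})\to1$, and the bound (\ref{ecc}) is
asymptotically sharp at every eccentricity.

\section{Discussion and Conclusion}

The convexity property of section III, the criterion $k<k_*$ and the
count (\ref{count}) are our main results. They concern the exact shift,
and hold up to the limits of stability of the orbits. For positive
$\gamma$ and $k$ they give a simple picture. Moving outwards at fixed
eccentricity, the shift falls from $+\infty$ to a single minimum and then
rises to $+\infty$ again. There is at most one retrograde zone, and there
is none unless $k<k_*\sqrt{1-e^2}$. For individual orbits, the closed
form $2\pi(\bar Q^{-1/2}-1)$ can be used in place of (\ref{sksformula}).
It is exact for circular orbits in any field, is correct to first order
at any eccentricity, and never exceeds the true shift. Section III makes
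no use of the relation (\ref{wm}), apart from $w=1$ when $\gamma=0$. Its
conclusions therefore hold for the Schwarzschild--de Sitter metric, and
also for Grumiller's metric \cite{grumiller}, in which $w=1$ for all
$\gamma$.

As an example, the fits of Mannheim and O'Brien \cite{mob} assign to a
solar mass star $\beta=1.48\times10^5$~cm and
$\gamma=5.42\times10^{-41}$~cm$^{-1}$. Equation (\ref{asym}) then gives
$k_*\approx6\times10^{-59}$~cm$^{-2}$, five orders of magnitude below
their quadratic coefficient $9.54\times10^{-54}$~cm$^{-2}$. With these
three constants, and leaving out their separate global linear term, no
bound orbit of any size or shape is retrograde.

In the solar system the first order formula (\ref{weak}) is adequate. Its
$\gamma$ term exceeds that of (\ref{sksformula}) by the factor
$(1-e^2)^{-3/2}$, which is about $5.6$ for Icarus. The anomalous rate of
precession is $-\frac12c\sqrt{\sigma a/\beta}\,(\gamma-3ka)$, so two
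planets are needed to separate $\gamma$ from $k$. The INPOP10a
corrections for Mars and Saturn, $-0.04\pm0.15$ and $0.15\pm0.65$
milliarcseconds per century \cite{fienga}, give
$|\gamma|\lesssim2.4\times10^{-33}$~cm$^{-1}$ and
$|k|\lesssim1.2\times10^{-47}$~cm$^{-2}$. These figures are only
indicative, since the two constants were not fitted within the ephemeris.
They are tighter than the limits of Ref.~\cite{sks}, but do not improve
on those derived from ranging data with $k=0$ \cite{iorio}.

As in Ref.~\cite{sks}, we have taken massive particles to follow
geodesics of (\ref{metric}). Horne \cite{horne} and Hobson and Lasenby
\cite{hobson} have argued that particles whose mass comes from a
conformally coupled scalar field follow instead the geodesics of a
conformally related Schwarzschild--de Sitter metric, for which
\begin{equation}
k_{\rm SdS}=k+\frac{\gamma^2(1-\beta\gamma)}{(2-3\beta\gamma)^2}.
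\end{equation}
Our results for $\gamma=0$ apply in that frame, and show that retrograde
orbits exist there if and only if $k_{\rm SdS}<0$. For $\gamma\le0$ this
is exactly the condition $k<k_*$, so the two prescriptions agree on
whether retrograde motion is possible. For $\gamma>0$ they disagree
precisely when $k_{\rm SdS}\ge0$ and $k<k_*$. In that range the sign of
the precession alone can distinguish them.

Two problems remain open. We have not counted the orbits with a given
shift when $\gamma$ and $k$ are both negative. For $e>0$ we have bounded
$k_c(e)$ and found its asymptotic form, but have no closed expression
for it.

\end{document}
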